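\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\vep}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title[Growth rates for the multiplicative KdV equation]
{Exact growth rates for the Korteweg-de Vries equation with multiplicative homogeneous noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

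\maketitle

\noindent
{\bf Abstract}
We study the large time behavior of the Korteweg-de Vries equation on the line with a random potential, white in time and stationary in space, whose strength is fixed and arbitrary. For every $H^1$ initial state which is positive somewhere, and in particular for a soliton, we compute the exact exponential growth rate of the moments of the $H^1$ norm and of the $L^p$ norms, $3\le p\le\infty$, for all orders above an explicit value. The rates depend on the noise only through its pointwise variance $\sigma^2$. For instance, the mean square $H^1$ norm grows at the rate $\frac{100}{27}\sigma^2$, whereas the mean mass grows at the rate $\sigma^2$. We deduce a log-normal law for large amplitudes and a sharp damping threshold. The main step is an averaging theorem for large solutions, which shows that their deep bound states are carried most of the time by isolated solitons.

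\section{Introduction}

This paper is about the effect of a random potential on a Korteweg-de Vries soliton in the long run, when the strength of the potential is kept fixed. The study of averaged quantities for randomly forced solitons goes back to Wadati \cite{Wa}. Garnier \cite{Ga} derived effective laws for the soliton parameters by inverse scattering, and reduced models were compared with simulations in \cite{CG} and \cite{WH1}. Rigorous modulation results were obtained by de Bouard and Debussche, for additive noise in \cite{dBD1} (see also \cite{dBG}) and for the equation considered here in \cite{dBD3}. They showed that for a noise of size $\vep$ the solution remains near a modulated soliton for times small compared to $\vep^{-2}$. Westdorp and Hupkes \cite{WH2} justified a closed equation for the amplitude, allowing an additional deterministic forcing. Holmer and Zhang \cite{HZ} justified a closed system for the speed and the position, measuring the speed by the eigenvalue of the Lax operator. These theorems require $\vep$ to be small, and they stop when the radiation ceases to be small. The averaging theorem of Kuksin and Piatnitski \cite{KP} on the circle is also a small noise result. To our knowledge, the large time growth rate of the amplitude or of the $H^1$ norm was not known for any $\vep>0$.

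The equation is, in It\^o form,
\begin{equation}\label{skdv}
du+\Big(\p_x^3u+\frac12\p_x(u^2)+\gamma\sigma^2u\Big)dt=\vep u\,dW,\qquad t\ge0,\ x\in\R .
\end{equation}
Here $W=\sum_l\beta_l(t)\,k*e_l$, where $(e_l)$ is an orthonormal basis of $L^2(\R)$, the $\beta_l$ are independent Brownian motions, and the real kernel $k$ satisfies
\begin{equation}\label{hk}
k\in H^1(\R)\cap L^1(\R),\qquad \sigma^2:=\vep^2\int_\R k^2dx>0 .
\end{equation}
The case $\gamma=0$ is the equation of \cite{dBD3}. The case $\gamma=-\frac12$ is its Stratonovich version, and $\gamma>0$ is a damping. For $u_0\in H^1(\R)$, there is a unique solution with paths in $C(\R^+;H^1(\R))$. This is proved in \cite{dBD2} for $\gamma=0$, and the bounded linear term does not affect the proof (see also \cite[Lemma 2.1]{WH2}). Without noise and damping, the solitons are $3c\sech^2(\sqrt c\,(x-ct)/2)$, $c>0$.

The It\^o formula gives $\E\int u^2dx=e^{(1-2\gamma)\sigma^2t}\int u_0^2dx$. The corresponding equation for the energy $\int(\frac12(\p_xu)^2-\frac16u^3)dx$ is not closed, because the noise acts differently on its two terms. We show that the growth rates can nevertheless be computed. They are all given by the polynomial
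\begin{equation}\label{Xi}
\Xi(n)=\frac{2n}{27}\,(3n-5-9\gamma).
\end{equation}
In particular, if $\gamma=0$ and $u_0$ is a soliton, our main result (Theorem \ref{main}) gives, for every $\vep>0$,
$$
\lim_{t\to\infty}\frac1t\log\E\sup_x|u(t,x)|^r=\frac{4r(6r-5)}{27}\,\sigma^2\quad (r\ge\tfrac52),
\qquad
\lim_{t\to\infty}\frac1t\log\E\|u(t)\|_{H^1}^2=\frac{100}{27}\,\sigma^2 .
$$

These numbers have a simple heuristic origin. A tall soliton is narrow, so that it sees a noise which is constant in space. It is also fast, so that it should recover its shape long before the noise has changed its size. Its amplitude should then be a geometric Brownian motion, as in the reduced models for scalar noise (compare \cite{Ga}, \cite{CG}, \cite{WH1}). The difficulty is that the solution is not close to a soliton. It contains large radiation and an unbounded number of bound states, with no lower bound on the spectral gaps.

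In Section 2 we prove an averaging theorem which applies in this situation. It rests on an interaction estimate between squared eigenfunctions and Weyl functions, which shows that a sharp Lieb-Thirring inequality is almost saturated in time average. In Section 3 we apply it at all large scales and obtain the growth rates. Section 4 gives the tail of the amplitude and the damping threshold. The moments we compute are governed by rare events. We do not determine the almost sure growth rate, nor the moments of low order.

We write $|\cdot|_p$ for the norm of $L^p(\R)$, $(f,g)=\int fg\,dx$, a prime for the derivative of a function of one variable, and $D$ for the Fr\'echet derivative. Setting $u(t,x)=-6\sigma^{4/3}q(\sigma^2t,\sigma^{2/3}x)$ turns (\ref{skdv}) into
\begin{equation}\label{qeq}
dq=(X(q)-\gamma q)\,dt+\sum_lw_lq\,d\beta_l,\qquad X(q)=-q'''+6qq',
\end{equation}
with new Brownian motions, where $\sum_lw_l^2=1$ and $\sum_lw_l'^2=k_1^2$ is a constant. We put
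$$
M=\int q^2,\qquad H=\int (q'^2+2q^3),\qquad \cE=\int (q'^2+|q|^3),
$$
and note that $|q|_\infty^{5/2}\le\frac54|q'|_2|q|_3^{3/2}\le\cE$. Let $L=-\p_x^2+q$. Its negative eigenvalues $\lambda_j=-\kappa_j^2$, $\kappa_1>\kappa_2>\dots$, are simple and are conserved by the flow of $X$. We denote by $\psi_j$ real normalized eigenfunctions, and set $\kappa_1=0$ if there are none. The Lieb-Thirring inequalities \cite{LT} read
\begin{equation}\label{LT}
\sum_j\kappa_j^n\le C_n\int|q|^{(n+1)/2},\qquad n\ge3 .
\end{equation}
For a functional $F$ of $q$, let
$$
\cA F=\frac12\sum_lD^2F(w_lq,w_lq),\qquad \cB F=DF(q),\qquad \Gamma(F)^2=\sum_l\big(DF(w_lq)\big)^2,
$$
where the derivatives are taken at $q$ and the arguments are the directions. For the conserved functionals used below, the It\^o formula reads
\begin{equation}\label{ito}
dF=(\cA F-\gamma\cB F)\,dt+\sum_lDF(w_lq)\,d\beta_l .
\end{equation}
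For $M$ and $H$, see \cite[Section 2]{dBD3}. For functions of the eigenvalues, it is justified in the proof of Proposition \ref{inter}.

\section{Averaging of the discrete spectrum}

If $q$ solves (\ref{qeq}) and $K\ge1$, then $q^K(t,x)=K^{-2}q(t,x/K)$ solves
\begin{equation}\label{fast}
dq=(K^3X(q)-\gamma q)\,dt+\sum_lw_l(\cdot/K)\,q\,d\beta_l,
\end{equation}
and its eigenvalues are the $\lambda_j/K^2$. Throughout this section, $q$ is a solution of (\ref{fast}) and $w_l$ stands for $w_l(\cdot/K)$.

We fix a compact interval $J\subset(-\infty,0)$ and denote by $n_J$ the number of eigenvalues in $J$. For $f$ supported in $(-\infty,0)$ we set $\rho_f=\sum_jf(\lambda_j)\psi_j^2$, so that $\rho_{f'}$ is the gradient of $\tr f(L)$. Let
$$
\cG f(\lambda)=\frac89\lambda^2f''(\lambda)+\frac4{27}\lambda f'(\lambda),
$$
$$
\cR_f(q)=\big|\cA\tr f(L)-\tr(\cG f)(L)\big|+\Big|(q,\rho_{f'})-\frac43\tr Lf'(L)\Big|+\Big|(|q|,\rho_{f'})+\frac43\tr Lf'(L)\Big| .
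$$
The quantity $\cR_f$ compares the coefficients of (\ref{ito}) with their values for isolated solitons.

\begin{Theorem}\label{avg}
There is $c_0>0$, depending only on $J$, with the following property. Let $f$ be smooth and supported in the interior of $J$, and let $\omega>0$. Let $K\ge1$ and $1\le N\le P:=K^{15/14}$. If $\tau\le1$ is a stopping time such that $\cE(q(t))\le N$ and $M(q(t))\le P$ for $t\le\tau$, then
$$
\E\int_0^\tau\big(\cR_f(q(t))-\omega\,n_J(t)\big)_+dt\le CNK^{-c_0},
$$
where $C$ depends only on $J$, $f$, $\omega$, $k_1$ and $\gamma$.
\end{Theorem}

The solution may have about $N$ bound states in $J$, and any amount of radiation compatible with the two bounds. It is essential for Section 3 that the error is linear in $N$, and that $N$ may be larger than $K$.

The proof has four steps. We first bound the eigenfunctions, then prove the interaction estimate, then show that it forces the soliton shape, and finally compute the coefficients. We always assume $\cE(q)\le N$ and $M(q)\le P$, except in Lemma \ref{apriori}. We fix a smooth $\chi$ supported in the interior of $J$, with $0\le\chi\le1$ and $\chi=1$ on the support of $f$.

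\subsection{Bounds on the eigenfunctions}

Let $\Psi$ be a column vector formed with finitely many of the $\psi_j$, and let $\rho=|\Psi|^2$. Where $\rho(x)>0$, put
$$
v(x)=\Psi(x)/|\Psi(x)|,\qquad \psi^x=v(x)\cdot\Psi .
$$
Then $|\psi^x|_2=1$ and $\psi^x(x)=\rho(x)^{1/2}$. Since $\int\rho\,vv^Tdx$ is the identity matrix, every quadratic form $\mathfrak b$ satisfies
\begin{equation}\label{res}
\int\rho(x)\,\mathfrak b(\psi^x)\,dx=\sum_j\mathfrak b(\psi_j),
\end{equation}
the sum being over the components of $\Psi$.

Second order perturbation theory, after symmetrization in the two spectral variables, gives
\begin{equation}\label{second}
\frac12D^2\tr f(L)(\xi,\xi)=\sum_j\chi(\lambda_j)\big(h(\lambda_j,L)\xi\psi_j,\xi\psi_j\big),\qquad
h(\lambda,\mu)=\Big(1-\frac{\chi(\mu)}2\Big)\frac{f'(\lambda)-f'(\mu)}{\lambda-\mu}.
\end{equation}
Indeed, $\chi(\lambda)h(\lambda,\mu)+\chi(\mu)h(\mu,\lambda)$ is the divided difference of $f'$. The function $h$ is bounded and Lipschitz.

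\begin{Lemma}\label{apriori}
Let $q\in H^1(\R)$ and $\rho_J=\sum_{\lambda_j\in J}\psi_j^2$. Then
$$
\cR_f(q)+\int(\rho_J^5+q^2\rho_J)+\sum_{\lambda_j\in J}|\psi_j'|_2^2\le C\Big(n_J+\int_{|q|>1}|q|^{5/2}\Big)\le C\cE(q).
$$
\end{Lemma}

\begin{proof}
As in \cite{EF}, we have $\rho_J(x)=\psi^x(x)^2\le|(\psi^x)'|_2\le|(\psi^x)''|_2^{1/2}$. By (\ref{res}) and Young's inequality,
$$
\int\rho_J^5\le\sum_{\lambda_j\in J}|\psi_j''|_2^2\le Cn_J+2\int q^2\rho_J,\qquad
\int q^2\rho_J\le n_J+\frac14\int\rho_J^5+C\int_{|q|>1}|q|^{5/2}.
$$
This bounds the integral and the sum. By (\ref{second}), $\cR_f\le C(n_J+\int q^2\rho_J)$. The last inequality follows from (\ref{LT}) with $n=5$.
\end{proof}

In particular, it suffices to prove Theorem \ref{avg} for large $K$.

\subsection{An interaction estimate}

Let $z=\lambda-i\eta$ with $\lambda\in J$ and $0<\eta\le1$, and let $\varkappa=\sqrt{-z}$, $\re\varkappa>0$. Let $\zeta_\pm$ solve $L\zeta=z\zeta$ and be square integrable near $\pm\infty$. The Weyl functions are $m_\pm=\mp\zeta_\pm'/\zeta_\pm$. We write $\zeta=\zeta_-$ and $m=m_-=a+ib$, and define
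$$
Z(x)=\int_{-\infty}^x|\zeta|^2,\qquad \nu=\nu_z=\frac{|\zeta|^2}Z=\frac\eta b,\qquad g=g_z=\frac1{m_-+m_+}.
$$
Thus $g$ is the diagonal of the kernel of $(L-z)^{-1}$. With $\nu_\pm=\eta/\im m_\pm>0$, we have
\begin{equation}\label{ric}
m'+m^2=q-z,\qquad \nu'=2a\nu-\nu^2,\qquad \eta|g|\le\min(\nu_-,\nu_+).
\end{equation}
A superscript $0$ denotes the value at $q=0$, and a tilde denotes the difference with that value. Thus $m^0=\varkappa$, $\nu^0=2\re\varkappa$ and $g^0=1/(2\varkappa)$. The maps $q\mapsto\tilde m_\pm,\tilde\nu,\tilde g$ are smooth from $L^2$ to $H^1$, by the implicit function theorem for the Riccati equation. So is $q\mapsto\rho_\varphi$, for $\varphi$ smooth and supported in $J$.

Along the flow of $X$, an eigenfunction $\psi$ with eigenvalue $\mu$ satisfies $\p_t\psi=-q'\psi+(2q+4\mu)\psi'$. Likewise, $\p_tm=(-q'+(2q+4z)m)'$ and $\p_tg=-2q'g+(2q+4z)g'$; see \cite{GGKM}, \cite{KV}. The second identity gives $\p_t\nu=-2q'\nu+(2q+4\lambda)\nu'+4\nu^2a'$. Using (\ref{ric}), one finds that each of the densities $d=\psi^2,g,\nu$ satisfies $\p_td+\cJ_d'=0$, with
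\begin{equation}\label{curr}
\begin{aligned}
\cJ_{\psi^2}&=(2q-8\mu)\psi^2-4\psi'^2=-2(\psi^2)''+(6q-12\mu)\psi^2,\\
\cJ_g&=(2q-8z+4m_-m_+)g=-2g''+(6q-12z)g,\\
\cJ_\nu&=(2q-8\lambda-4|m|^2)\nu .
\end{aligned}
\end{equation}
The current of $\rho_\varphi$ is $\cJ_{\rho_\varphi}=\sum_j\varphi(\lambda_j)\cJ_{\psi_j^2}$.

In the next two statements, $\lesssim$ allows a factor $C\eta^{-r}\|\varphi\|_{C^r}$, or $C\eta^{-r}$ when $\varphi$ is absent, where $r$ is an absolute integer. We put $\Lambda=N^{1/5}$, so that $|q|_\infty\le\Lambda^2$.

\begin{Lemma}\label{weyl}
We have $|\rho_\varphi|_1+|\cJ_{\rho_\varphi}|_1\lesssim N$. For $d=\nu$ and $d=g$,
$$
|\tilde d|_2^2\lesssim\Lambda P,\qquad|\tilde\cJ_d|_2^2\lesssim\Lambda^3P .
$$
For $d=\nu$, $d=g$ and $d=\rho_\varphi$,
$$
|Dd(q)|_2^2+\sum_l|Dd(w_lq)|_2^2\lesssim\Lambda^2P,\qquad\sum_l|D^2d(w_lq,w_lq)|_1\lesssim\Lambda P .
$$
\end{Lemma}

\begin{proof}
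The first bound follows from Lemma \ref{apriori}. Since $|\zeta''|\le C\Lambda^2|\zeta|$, the Sobolev inequality on $[x-1/\Lambda,x]$ gives $\nu\le C\Lambda$ and $\nu|m|^2\le C\Lambda^3$. Moreover,
$$
\zeta'(x)-\varkappa\zeta(x)=\int_{-\infty}^xe^{-\varkappa(x-y)}q\zeta\,dy,\qquad\text{so that}\qquad
\nu|\tilde m|^2(x)\le\int_{-\infty}^xe^{-\nu^0(x-y)}q^2dy .
$$
Hence $\int\nu|\tilde m|^2\le CP$. It follows that $\nu\tilde m$, $\nu q$ and $\nu|\tilde m|^2$ have squared $L^2$ norms at most $C\Lambda P$, $C\Lambda^2P$ and $C\Lambda^3P$. The same holds for $m_+$ and $\nu_+$. Now $\tilde\nu=-\nu\im\tilde m/\im\varkappa$ and $\tilde g=-gg^0(\tilde m_-+\tilde m_+)$. Together with (\ref{ric}) and (\ref{curr}), this gives the bounds on $\tilde d$ and $\tilde\cJ_d$.

Let $L_x$ be the Dirichlet realization of $L$ on $(-\infty,x)$. Then
$$
Dm(\xi)(x)=\frac1{\zeta(x)^2}\int_{-\infty}^x\xi\zeta^2,\qquad
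D^2m(\xi,\xi)(x)=-\frac2{\zeta(x)^2}\int_{-\infty}^x\xi\zeta\,(L_x-z)^{-1}(\xi\zeta).
$$
Therefore
$$
b^{-2}|Dm(\xi)|^2+b^{-1}|D^2m(\xi,\xi)|\le3\eta^{-2}Z^{-1}\int_{-\infty}^x\xi^2|\zeta|^2 .
$$
Put $A_-=Z^{-1}\int_{-\infty}^xq^2|\zeta|^2$, and define $A_+$ symmetrically. By Fubini's theorem, $\int\nu_\pm A_\pm\le\int\nu_\pm q^2\le C\Lambda P$. We now use the chain rule, $\sum w_l^2=1$ and $|g|\im m_\pm\le1$. For $d=\nu$ and $d=g$ we get, pointwise,
$$
|Dd(q)|^2+\sum_l|Dd(w_lq)|^2\lesssim\sum_\pm\nu_\pm^2A_\pm,\qquad\sum_l|D^2d(w_lq,w_lq)|\lesssim\sum_\pm\nu_\pm A_\pm .
$$
This proves the last two bounds for $\nu$ and $g$. They pass to $\rho_\varphi$ by the Helffer-Sj\"ostrand formula. Indeed, that formula writes $\rho_\varphi$ as an integral of $\tilde g_z$ and its conjugate over $\lambda\in J$, $0<\eta\le1$, against a weight bounded by $C\eta^{r}\|\varphi\|_{C^{r+1}}$, for any chosen $r$.
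\end{proof}

For a density $\rho$ of the form $\psi^2$ or $\rho_\varphi$, and a linear combination $d$ of $\nu$, $g$ and $\bar g$, define
$$
Q(\rho,d)=\int(\cJ_\rho\,\tilde d-\rho\,\tilde\cJ_d)\,dx .
$$
We bound its time average with a bilinear functional of the type used in interaction Morawetz estimates (\cite{CKSTT}; see \cite{Do} for a defocusing generalized KdV equation).

\begin{Proposition}\label{inter}
For $d=\nu$ and $d=g$, we have $\big|\E\int_0^\tau Q(\rho_\varphi,d)\,dt\big|\lesssim NK^{-1/4}$.
\end{Proposition}

\begin{proof}
Let $\ell=\Lambda^3PK^{1/2}$, $G(x)=\frac12\operatorname{sgn}(x)e^{-|x|/\ell}$ and $I(q)=(\rho_\varphi,G*\tilde d)$. We have $G'=\delta_0-|G|/\ell$. For $q\in H^\infty$, the conservation laws give
\begin{equation}\label{DI}
DI(X(q))=Q(\rho_\varphi,d)-\ell^{-1}(\cJ_{\rho_\varphi},|G|*\tilde d)+\ell^{-1}(\rho_\varphi,|G|*\tilde\cJ_d).
\end{equation}
The right hand side is continuous on $H^1$.

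To apply the It\^o formula, let $q_\epsilon$ be a mollification of $q$ in $x$. It is an $L^2$-valued semimartingale. Its drift differs from $K^3X(q_\epsilon)-\gamma q_\epsilon$ by $3K^3((q^2)_\epsilon-q_\epsilon^2)'$, which tends to zero in $L^2$, locally uniformly in time. As $I$ is smooth on $L^2$, we may pass to the limit. The same argument proves (\ref{ito}) for $\tr f(L)$; it is used for one eigenvalue in \cite{HZ}. Thus the drift of $I$ is $K^3$ times the right hand side of (\ref{DI}), plus $\cA I-\gamma\cB I$.

We have $|G|_\infty\le1$, $|G|_2\le\ell^{1/2}$ and $|G|_1=\ell$. By Lemma \ref{weyl}, the last two terms of (\ref{DI}) are $\lesssim N(\Lambda^3P/\ell)^{1/2}=NK^{-1/4}$. The same lemma shows that $\Gamma(\re I)$ and $\Gamma(\im I)$ are bounded up to time $\tau$, and that
$$
|I|+|\cA I|+|\cB I|\lesssim N(\ell\Lambda^2P)^{1/2}+\Lambda P(\ell\Lambda P)^{1/2}+N\Lambda P+\ell\Lambda^2P\lesssim NP^2K^{1/2}.
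$$
We take expectations and divide by $K^3$. Since $P^2K^{-5/2}=K^{-5/14}$, the result follows.
\end{proof}

Next we find a combination of these quantities which has a sign. Let $\delta>0$ be small. For $s$ in the support of $\chi$, let $\Psi_s$ be the vector of the eigenfunctions with $|\lambda_j-s|\le\delta$, and let $\rho_s=|\Psi_s|^2$. Define
$$
\Delta_s=\int\Big(|\Psi_s'|^2-2|s|^{1/2}\rho_s^2+\frac{|s|}3\rho_s\Big)dx,\qquad
\Delta=\int\chi(s)\Delta_s\,\frac{ds}{2\delta}.
$$
We shall see in (\ref{square}) that $\Delta_s\ge0$.

\begin{Proposition}\label{defect}
There is an absolute $c_1>0$ such that, for $\delta=K^{-c_1}$ and $K$ large,
$$\E\int_0^\tau\Delta\,dt\le C\delta N .$$
\end{Proposition}

\begin{proof}
Let $\psi$ be a normalized eigenfunction with eigenvalue $\mu=-\kappa^2\in J$, and let $p=|\psi'|_2$. The function $\xi=\psi'-m\psi$ satisfies $\xi'+m\xi=(z-\mu)\psi$. By (\ref{ric}),
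$$
(\nu|\xi|^2)'=-\nu^2|\xi|^2+2\nu\re\big((z-\mu)\psi\bar\xi\big),\qquad
\int\nu^2\psi^2=\int\nu\psi\,(4\psi'-2\re\xi).
$$
Integrating the first identity and using the Cauchy-Schwarz inequality in both, we obtain
\begin{equation}\label{hardy}
|\nu\xi|_2\le2|z-\mu|,\qquad|\nu\psi|_2\le C(1+p),
\end{equation}
with $C$ independent of $\eta\in(0,1]$.

Now take $\eta=\delta^2$ and suppose $|\lambda-\mu|\le\eta^2$. Since $|m\psi|^2\ge\psi'^2-2|\psi'||\xi|$, (\ref{curr}) and (\ref{hardy}) give
$$
\int(\cJ_{\psi^2}\nu-\psi^2\cJ_\nu)=\int\nu\big(8(\lambda-\mu)\psi^2+4|m\psi|^2-4\psi'^2\big)\ge-C\eta(1+p).
$$
Moreover $\int q\psi^2=-\kappa^2-p^2$, $\int\cJ_{\psi^2}=6\kappa^2-6p^2$ and $\cJ_\nu^0=\nu^0(4\kappa^2+O(\eta))$. Hence
$$
Q(\psi^2,\nu)/\nu^0\ge6p^2-2\kappa^2-C\eta(1+p).
$$
Using the second form of the currents in (\ref{curr}), and then $|\lambda-\mu||g|\le\eta\nu$ and (\ref{hardy}), we get
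$$
Q(\psi^2,g)=12(z-\mu)\int\psi^2\tilde g+6g^0(\kappa^2+p^2),
$$
$$
\re Q(\psi^2,g)=-12\int\psi^2\eta|\im g|+\frac3\kappa(\kappa^2+p^2)+O\big(\eta(1+p^2)\big).
$$
So the density $d_z=\nu/(12\nu^0)+\frac16|\lambda|^{1/2}\re g$ satisfies
\begin{equation}\label{Qlow}
Q(\psi^2,d_z)\ge p^2+\frac{\kappa^2}3-2\kappa\int\psi^2\eta|\im g_z|-C\eta(1+p^2).
\end{equation}

Let $T(y)=(1-|y|/(2\delta))_+$. For all real $y$,
$$
\frac{\eta^2}{(y-\lambda)^2+\eta^2}\le T(y-\mu)+\frac{2\delta}{(y-\lambda)^2+1}.
$$
This is clear if $|y-\lambda|\ge1$, and otherwise follows from $1-T(y-\mu)\le(|y-\lambda|+\eta^2)/(2\delta)$. By the spectral theorem and (\ref{ric}),
$$
\eta|\im g_z|\le\rho_{T(\cdot-\mu)}+2\delta\nu_{\lambda-i}.
$$
By (\ref{hardy}), we may therefore replace $\eta|\im g_z|$ in (\ref{Qlow}) by $\rho_{T(\cdot-\mu)}$, with an error $C\delta(1+p^2)$.

On the other hand, the average of $\rho_s$ over $|s-\mu|\le\delta$ is $\rho_{T(\cdot-\mu)}$. By Lemma \ref{apriori},
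$$
\Delta=\sum_j\chi(\lambda_j)\Big(|\psi_j'|_2^2+\frac{\kappa_j^2}3-2\kappa_j\int\psi_j^2\rho_{T(\cdot-\lambda_j)}\Big)+O(\delta N).
$$
With a smooth partition of unity, write $\chi=\sum_\lambda\varphi_\lambda$, where $\lambda$ runs over $O(\eta^{-2})$ points of $J$, each $\varphi_\lambda\ge0$ is supported within $\eta^2$ of $\lambda$, and $\|\varphi_\lambda\|_{C^r}\le C\eta^{-2r}$. We have shown that
$$
\Delta\le\sum_\lambda Q(\rho_{\varphi_\lambda},d_{\lambda-i\eta})+C\delta N .
$$
Proposition \ref{inter} gives $\E\int_0^\tau\Delta\,dt\le CN(\delta^{-r'}K^{-1/4}+\delta)$ with an absolute $r'$. We take $c_1=1/(4r'+4)$.
\end{proof}

\subsection{The soliton shape}

From now on $\delta=K^{-c_1}$. Consider the measure
$$
d\Pi(s,x)=\chi(s)\rho_s(x)\,dx\,\frac{ds}{2\delta},
$$
and associate with $(s,x)$ the function $\psi=\psi^x$ built from $\Psi_s$. The total mass of $\Pi$ is at most $n_J$, and its $x$-marginal has density at most $\rho_J$. By (\ref{res}), $\int\psi(y)^2d\Pi\le\rho_J(y)$ for every $y$.

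For $\kappa=|s|^{1/2}$ and $y_0\in\R$, the soliton and its normalized eigenfunction are
$$
q_S(y)=-2\kappa^2\sech^2\kappa(y-y_0),\qquad S(y)=\sqrt{\kappa/2}\,\sech\kappa(y-y_0).
$$

\begin{Lemma}\label{shape}
There is $B\ge4$, depending only on $J$, such that the following holds with $\alpha=\delta^{1/B}$, $R=\log(1/\alpha)$ and $K$ large. There is a set $\mathcal N$ with
$$\Pi(\mathcal N)\le C(\alpha N+\delta^{-1/2}\Delta)$$
such that, for each $(s,x)\notin\mathcal N$, one can find $y_0$ with
$$
|\psi-S|\le\alpha\quad\text{and}\quad|q-q_S|\le\alpha\qquad\text{on }[y_0-R,y_0+R].
$$
\end{Lemma}

\begin{proof}
We drop the index $s$, and let $n$ be the length of $\Psi$. We use the cumulative mass matrix
$$
\Theta(y)=\int_{-\infty}^y\Psi\Psi^T,\qquad0\le\Theta\le1 .
$$
It appears in the work of Read and Schulz \cite{RS} on sharp Lieb-Thirring inequalities, which extends a scalar argument of Benguria and Loss \cite{BL}. For continuous $G$, differentiating the trace of a primitive of $G$ at $\Theta$ gives
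\begin{equation}\label{unif}
\int\Psi\cdot G(\Theta)\Psi\,dy=n\int_0^1G .
\end{equation}
Also $(\Psi\cdot(1-2\Theta)\Psi)'=2\Psi'\cdot(1-2\Theta)\Psi-2\rho^2$. Consequently,
\begin{equation}\label{square}
\Delta_s=\int|e|^2dy,\qquad e:=\Psi'-\kappa(1-2\Theta)\Psi .
\end{equation}
Two more identities are checked by differentiation:
\begin{equation}\label{mat}
\Psi\Psi^T=2\kappa\Theta(1-\Theta)+\int_{-\infty}^y(e\Psi^T+\Psi e^T),\qquad
\Psi'\Psi^T-\Psi\Psi'^T=[\Theta,\operatorname{diag}(\lambda_j-s)].
\end{equation}
Applying the second one to the unit vector $v(y)$ gives
\begin{equation}\label{turn}
\rho\,|v'|\le2\delta\qquad\text{where }\rho>0 .
\end{equation}

Let $\epsilon=\delta^{1/4}$, $R_1=(2+\max_J|\lambda|^{-1/2})R$ and $I_x=[x-R_1,x+R_1]$. We write $v$ for $v(x)$. Let $\mathcal N$ be the set where $\rho(x)=0$ or one of the following conditions fails:
\begin{enumerate}
\item[(a)] $|e(x)|\le\epsilon\rho(x)^{1/2}$ and $|v\cdot e|_2\le\epsilon$;
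\item[(b)] $v\cdot\Theta(x)(1-\Theta(x))v\ge\alpha^2$;
\item[(c)] $\int_{I_x}(q'^2+|q|^3)\le\alpha^{-2}$.
\end{enumerate}
By (\ref{square}) and $\int\rho\,vv^T=1$, (a) fails on a set of measure at most $2\epsilon^{-2}\Delta$. Let $G(t)=(\alpha^2+t(1-t))^{-1/2}$. Where (b) fails, Jensen's inequality gives $v\cdot G(\Theta)v\ge1/(2\alpha)$. By (\ref{unif}), this happens on a set of measure at most $C\alpha N$. Condition (c) fails for $x$ in a set of Lebesgue measure at most $2R_1\alpha^2N$, whose $\Pi$-measure is at most $|\rho_J|_5(2R_1\alpha^2N)^{4/5}\le C\alpha N$. This proves the bound on $\Pi(\mathcal N)$.

Let $(s,x)\notin\mathcal N$. In the rest of the proof the constants $C$ depend only on $J$, and $B$ is chosen last. Testing the first identity in (\ref{mat}) on $v$, we get, for all $y$,
\begin{equation}\label{first}
|\psi(y)^2-2\kappa\,v\cdot\Theta(y)(1-\Theta(y))v|\le2\epsilon .
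\end{equation}
Thus $|\psi|\le C$, and $\rho(x)\ge\kappa\alpha^2$ by (b). Let $\theta(y)=v\cdot\Theta(y)v=\int_{-\infty}^y\psi^2$. Then
$$
v\cdot\Theta(1-\Theta)v=\theta(1-\theta)-|\Theta v-\theta v|^2 .
$$
Project the definition of $e(x)$ on the orthogonal complement of $v$. By (a) and (\ref{turn}), $2\kappa|\Theta v-\theta v|\le\epsilon+2\delta/\rho\le2\epsilon$ at the point $x$. Hence, at that point,
$$
|\psi^2-2\kappa\theta(1-\theta)|\le C\epsilon,\qquad\theta(1-\theta)\ge\alpha^2 .
$$
Choose $y_0$ so that $\theta_S:=\int_{-\infty}^{\,\cdot}S^2$ equals $\theta$ at $x$. As $S^2=2\kappa\theta_S(1-\theta_S)$, we obtain $|x-y_0|\le R/\kappa$ and $|\psi(x)-S(x)|\le C\epsilon/\alpha$. In particular, $I_x$ contains $[y_0-R-1,y_0+R+1]$, and $S\ge\alpha^C$ on $I_x$.

Consider the largest subinterval of $I_x$ containing $x$ on which $\psi\ge S/2$. There $\rho\ge\psi^2\ge\alpha^C$, so that $|v(y)-v|\le\delta\alpha^{-C}$ by (\ref{turn}). Since $|\Psi(y)|=\psi(y)/(v\cdot v(y))\le C$, it follows that $|\Psi-\psi v|\le\delta\alpha^{-C}$. Therefore
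$$
\psi'=\kappa(1-2\theta)\psi+v\cdot e+O(\delta\alpha^{-C}),\qquad\theta'=\psi^2 .
$$
The pair $(S,\theta_S)$ solves this system without the two error terms. Both pairs are bounded, so Gronwall's lemma gives $|\psi-S|\le\epsilon\alpha^{-C}$. For large $B$ this is less than $\min(\alpha,S/4)$, and so the subinterval is all of $I_x$.

Finally,
$$
(q-q_S)S=(\psi-S)''-(q+\kappa^2)(\psi-S)+(L-s)\psi,\qquad|(L-s)\psi|_2\le\delta .
$$
By (c), $q$ and the left hand side have norm at most $C/\alpha$ in $C^{1/2}(I_x)$. Convolving with a mollifier of width $\epsilon^{1/3}$ gives $|q-q_S|S\le\epsilon^{1/6}\alpha^{-C}$ on $[y_0-R,y_0+R]$. For large $B$ this implies $|q-q_S|\le\alpha$.
\end{proof}

\subsection{Computation of the coefficients}

We now prove Theorem \ref{avg}. For $\mu$ near $1$, the lowest eigenvalue of the P\"oschl-Teller operator $-\p_x^2+\mu q_S$ is $s\beta^2$, where $\beta(\beta+1)=2\mu$, and the rest of its spectrum does not meet $J$. We have
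$$
\beta^2=1+\frac43(\mu-1)+\frac4{27}(\mu-1)^2+O(|\mu-1|^3).
$$
Let $\xi=q_SS$ and $L_S=-\p_x^2+q_S$. Comparing with (\ref{second}), we obtain, whenever $\chi(s)>0$,
\begin{equation}\label{PT}
(\xi,S)=-(|\xi|,S)=\frac43s,\qquad(h(s,L_S)\xi,\xi)=\cG f(s).
\end{equation}

Off $\mathcal N$ we use the $y_0$ of Lemma \ref{shape}, and on $\mathcal N$ we put $\xi=0$. Let $\psi_*=\psi\mathbf 1_{|y-y_0|>R}$ off $\mathcal N$, and $\psi_*=\psi$ on $\mathcal N$. Both $\psi$ and $S$ are normalized, so off $\mathcal N$ we have
$$
|\psi_*|_2^2+|\psi-S|_2^2+|q(\psi-\psi_*)-\xi|_2^2\le C\alpha^{c_2},
$$
where $c_2\in(0,1)$ depends only on $J$. Put $\epsilon_*=\alpha^{c_2}+\Pi(\mathcal N)/N$, which is bounded. Then $\int|\psi_*|_2^2d\Pi\le CN\epsilon_*$. By Lemma \ref{apriori}, $\int|q|^{12/5}\rho_J\le|q|_3^{12/5}|\rho_J|_5\le CN$. H\"older's inequality gives $\int|q\psi_*|_2^2d\Pi\le CN\epsilon_*^{1/6}$, and hence
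\begin{equation}\label{qpsi}
\int|q\psi-\xi|_2^2\,d\Pi\le CN\epsilon_*^{1/6}.
\end{equation}

By (\ref{res}), (\ref{second}) and Lemma \ref{apriori},
$$
\cA\tr f(L)=\int\sum_l\big(h(s,L)w_lq\psi,w_lq\psi\big)d\Pi+O(\delta N).
$$
We make three replacements. By (\ref{qpsi}), replacing $q\psi$ by $\xi$ costs $CN\epsilon_*^{1/12}$. Since $\sum_l(w_l(y)-w_l(y_0))^2\le k_1^2K^{-2}|y-y_0|^2$, replacing $w_l$ by $w_l(y_0)$ costs $CN/K$. The integrand is then $(h(s,L)\xi,\xi)$. Replacing $L$ by $L_S$ changes it by at most $\omega$ when $\alpha$ is small enough. To see this, translate $y_0$ to $0$ and take a sequence along which $\alpha\to0$ and $s$ converges. The potentials converge locally uniformly to a soliton, so the operators converge on their common core $C_c^\infty(\R)$. Their bounded continuous functions then converge strongly \cite[Theorems VIII.20 and VIII.25]{ReS}.

By (\ref{PT}), what remains is
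$$
\int_{\mathcal N^c}\cG f(s)\,d\Pi=\tr(\cG f)(L)+O(N\epsilon_*).
$$
In the same way, up to $O(\delta N)$, the quantities $(q,\rho_{f'})$ and $(|q|,\rho_{f'})$ are the integrals of $f'(s)(q\psi,\psi)$ and $f'(s)(|q\psi|,|\psi|)$ against $\Pi$. We replace $q\psi$ by $\xi$, then $\psi$ by $S$, and use (\ref{PT}). Altogether, for large $K$,
$$
\cR_f(q)\le\omega\,n_J+CN(\epsilon_*^{1/12}+K^{-1}).
$$
Proposition \ref{defect} and Lemma \ref{shape} give $\E\int_0^\tau\epsilon_*dt\le C\alpha^{c_2}$. Theorem \ref{avg} follows by Jensen's inequality, with $c_0=c_1c_2/(12B)$.
\hfill$\square$

\section{Growth of the moments}

We can now state the main result. Recall that $\Xi$ is defined in (\ref{Xi}).

\begin{Theorem}\label{main}
Let $\vep>0$, let $k$ satisfy (\ref{hk}), and let $\gamma<\frac{10}9$. Let $u$ be the solution of (\ref{skdv}) with initial state $u_0\in H^1(\R)$, and assume that $u_0(x)>0$ for some $x$. Then, for $3\le p\le\infty$ and $n:=r(2-\frac1p)\ge5$,
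$$
\lim_{t\to\infty}\frac1t\log\E|u(t)|_p^r=\sigma^2\,\Xi(n).
$$
Moreover, for $r\ge2$,
$$
\lim_{t\to\infty}\frac1t\log\E|\p_xu(t)|_2^r=\lim_{t\to\infty}\frac1t\log\E\|u(t)\|_{H^1}^r=\sigma^2\,\Xi\Big(\frac{5r}2\Big).
$$
\end{Theorem}

The condition on $\gamma$ means that $\Xi(n)>0$ for all $n\ge5$. We shall see in Section 4 that $\frac{10}9$ is a true threshold.

We first sum Theorem \ref{avg} over dyadic scales, which gives almost closed equations for the moments of the eigenvalues. We then obtain the upper bound from a Lyapunov functional. Finally we show that the solution reaches, with positive probability, states from which the lower bound propagates. In this section $q$ solves (\ref{qeq}), and $\gamma$ is arbitrary until Section 3.3. Our estimates are uniform in the initial state unless it is mentioned, so they also hold conditionally from any fixed time.

\subsection{Equations for the spectral moments}

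Fix a smooth nondecreasing function $\vartheta$ which vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. For $n\ge5$, define
$$
V=1+\cE+M^{3/2},\qquad\Sigma_n=\sum_j\vartheta(\kappa_j)\kappa_j^n=:\tr F_n(L).
$$
By (\ref{LT}), $\Sigma_n\le CV^{n/5}$ and $\sum_j\kappa_j^5\le\Sigma_5+CM$. By Minkowski's inequality,
\begin{equation}\label{mink}
\sum_l(w_l,\xi)^2\le|\xi|_1^2,\qquad\sum_l(w_l',\xi)^2\le k_1^2|\xi|_1^2 .
\end{equation}
As $F_n'\le0$, this gives $\Gamma(\Sigma_n)\le\Gamma_n:=-(|q|,\rho_{F_n'})$. Let
$$
\cR_n=\Big|\cA\Sigma_n-\frac{2n(3n-5)}{27}\Sigma_n\Big|+\Big|\cB\Sigma_n-\frac{2n}3\Sigma_n\Big|+\Big|\Gamma_n-\frac{2n}3\Sigma_n\Big| .
$$

Take $J=[-25,-\frac14]$ and $f(-\kappa^2)=\kappa^n(\vartheta(\kappa)-\vartheta(\kappa/2))$. Then $F_n=\sum_KK^nf(\cdot/K^2)$, where $K=1,2,4,\dots$. The operator $\cG$ commutes with dilations, and for $\lambda\le-4$ we have $\cG F_n=\frac{2n(3n-5)}{27}F_n$ and $\frac43\lambda F_n'=\frac{2n}3F_n$. There are at most $CM$ eigenvalues in $[-4,-1]$. Using Lemma \ref{apriori}, we obtain
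\begin{equation}\label{dyad}
\cR_n\le CM+\sum_KK^n\cR_f(q^K),\qquad
\cR_f(q^K)\le C\Big(n_J(q^K)+K^{-4}\int_{|q|>K^2}|q|^{5/2}\Big).
\end{equation}
Summing over $K$ and using (\ref{LT}) gives the rough bound
\begin{equation}\label{rough}
\cR_n\le CM+C\int|q|^{(n+1)/2}\le CV^{n/5}.
\end{equation}

For the energy and the mass, direct computations give
\begin{equation}\label{HM}
\begin{gathered}
\cB H=2\int(q'^2+3q^3)\le3H,\qquad\cA H=\int(q'^2+6q^3)+k_1^2M\le\cB H+k_1^2M,\\
\cB M^{3/2}=3M^{3/2},\qquad0\le\cA M^{3/2}\le3M^{3/2},\qquad\Gamma(M^{3/2})\le3M^{3/2}.
\end{gathered}
\end{equation}
The next lemma uses the Miura transform \cite{Mi} after lifting the bound states. A related decomposition of potentials appears in \cite{DR}.

\begin{Lemma}\label{miura}
There is $C_0\ge1$ such that $Y=H+M^{3/2}+C_0(\Sigma_5+1)$ satisfies $C^{-1}V\le Y\le CV$. Moreover, for every $\omega>0$,
$$
\Gamma(H)\le\cB H+\omega V+C_\omega(\Sigma_5+V^{13/15}).
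$$
\end{Lemma}

\begin{proof}
We first construct $v\ge0$ such that
\begin{equation}\label{lift}
L+v\ge0,\qquad|v|_\infty\le C|q|_\infty,\qquad M(v)\le CM,\qquad\cE(v)\le C(\Sigma_5+M).
\end{equation}
If $L\ge0$, take $v=0$. Otherwise, let $\ell(x)$ be the unique $\ell>0$ for which the lowest Dirichlet eigenvalue of $L$ on $(x-\ell,x+\ell)$ equals $-\ell^{-2}$. By domain monotonicity $\ell$ is $1$-Lipschitz, and clearly $\ell^{-2}\le|q|_\infty$. A maximal $2/\kappa$-separated subset of $\{\ell\le1/\kappa\}$ provides trial functions with disjoint supports. So the set $\{\ell\le1/\kappa\}$ has measure at most $4\kappa^{-1}\#\{j:\kappa_j\ge\kappa\}$. Integrating in $\kappa$ gives
$$
\int\ell^{-4}\le C\sum_j\kappa_j^3,\qquad\int\ell^{-6}\le C\sum_j\kappa_j^5 .
$$
In the variable $\int_0^xdy/\ell(y)$, take a partition of unity $\sum\chi_i^2=1$ by translates of a smooth function supported in an interval of length $\frac12$. If $x_i$ corresponds to the center of the $i$-th interval, then $\chi_i$ is supported within $\ell(x_i)$ of $x_i$, and $\ell$ is comparable to $\ell(x_i)$ on its support. The localization formula $L=\sum\chi_iL\chi_i-\sum\chi_i'^2$ gives $L\ge-C\ell^{-2}$. Thus $v=C\ell^{-2}$ satisfies (\ref{lift}).

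Let $\hat q=q+v$. Since $L+v\ge0$, the equation $(L+v)y=0$ has a positive solution, and $r=y'/y$ satisfies $r'+r^2=\hat q$ on $\R$. A global solution of this Riccati equation satisfies $|r|_\infty^2\le|\hat q|_\infty$ and tends to zero at infinity. Hence $\int(r'^2+r^4)=\int\hat q^2\le CM$, and $r''\in L^2$. With $\xi=rr'^2+\frac35r^5$, we have
\begin{align*}
\hat q'^2+2\hat q^3&=r''^2+10r^2r'^2+2r^6+2\xi',\\
\hat q'^2+3\hat q^3&=(r''-rr')^2+12r^2r'^2+3r^6+3\xi',
\end{align*}
and $|\xi|_1\le C|q|_\infty^{1/2}M\le CV^{13/15}$. By (\ref{lift}) and Young's inequality,
\begin{equation}\label{young}
\int\big(|\hat q'^2-q'^2|+|\hat q^3-q^3|\big)\le\omega\cE+C_\omega(\Sigma_5+M).
\end{equation}
Since $\int|r'|^3\le2\int|rr'r''|$, the first identity gives $\cE(\hat q)\le CH(\hat q)$. With (\ref{young}), we get $\cE\le CH+C'(\Sigma_5+M)$, which proves the first claim.

The second identity shows that $q'^2+3q^3$ is the sum of a nonnegative function, of $3\xi'$, and of a function bounded in $L^1$ by three times (\ref{young}). We insert this in
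$$DH(w_lq)=2(w_l,q'^2+3q^3)+2(w_l',qq')$$
and use (\ref{mink}) and $|qq'|_1\le V^{5/6}$. The second claim follows after renaming $\omega$.
\end{proof}

By (\ref{rough}), (\ref{HM}) and Lemma \ref{miura}, $|\cA Y|+|\cB Y|+\Gamma(Y)\le CY$. So $\log Y$ has bounded drift and diffusion coefficients. Writing $V_t=V(q(t))$, we get
\begin{equation}\label{mom}
\E\sup_{t\le1}V_t^a\le C_aV_0^a\qquad\text{for all }a>0 .
\end{equation}
In particular, all the stochastic integrals below are martingales.

\begin{Proposition}\label{closed}
There is an absolute $c\in(0,\frac1{10})$ such that, for all $n\ge5$, $b\ge0$ and $\omega>0$,
$$
\E\int_0^1V_t^b\,(\cR_n-\omega\Sigma_n)_+\,dt\le CV_0^{b+n/5-c},
$$
with $C$ independent of the initial state.
\end{Proposition}

\begin{proof}
By (\ref{rough}) and (\ref{mom}), we may assume that $V_0$ is large. Let $\bar V=V_0^{1+\epsilon}$ with $\epsilon>0$, and $\tau=1\wedge\inf\{t:V_t\ge\bar V\}$. By (\ref{rough}) and (\ref{mom}) with $a$ large, the interval $[\tau,1]$ contributes at most a constant.

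For $t\le\tau$ we split the sum in (\ref{dyad}). The terms with $K>\bar V^{1/5}$ vanish, because $\kappa_1^2\le|q|_\infty\le\bar V^{2/5}$. Let $K_0=\bar V^{14/85}$, and note that $\frac{14}{85}=\frac16-\frac1{510}$. We have $n_J(q^K)\le CK^{-3}\bar V^{2/3}$ and $\int|q|^{5/2}\le(M\cE)^{1/2}\le\bar V^{5/6}$. So the terms with $K\le K_0$, together with $CM$, are at most
$$
CK_0^{n-5}\big(K_0^2\bar V^{2/3}+K_0\bar V^{5/6}\big)\le C\bar V^{n/5-1/510}.
$$

For $K_0<K\le\bar V^{1/5}$, put $N=K^{-5}\bar V$. Then $\cE(q^K)\le N$, $1\le N\le K^{15/14}$, and $M(q^K)\le K^{-3}\bar V^{2/3}\le K^{15/14}$. Hence Theorem \ref{avg} applies. Summing over these $K$,
$$
\sum_KK^nn_J(q^K)\le C_n\Sigma_n,\qquad\sum_KK^nNK^{-c_0}\le C\bar V^{n/5}K_0^{-c_0}.
$$
Using Theorem \ref{avg} with $\omega/C_n$, we bound the contribution of $[0,\tau]$ by $C\bar V^{b+n/5-2c}$, where $2c=\min(\frac1{510},\frac{14}{85}c_0)$. It remains to take $\epsilon$ small, depending on $n$ and $b$.
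\end{proof}

\subsection{The upper bound}

\begin{Proposition}\label{upper}
For all $\gamma\in\R$, $n\ge5$ and $\omega>0$, there is $C$ such that
$$
\E V_t^{n/5}\le Ce^{(\Xi(n)_++\omega)t}\,V_0^{n/5},\qquad t\ge0 .
$$
\end{Proposition}

\begin{proof}
Let $s=n/5$ and $\omega<1$. Choose $\theta\in(0,\omega]$ with $\theta C_\omega\le\omega$, where $C_\omega$ is the constant of Lemma \ref{miura}. Set
$$
U=\Sigma_5+\theta Y,\qquad\cR=(\cR_5-\omega\Sigma_5)_++V^{13/15}.
$$
Then $\theta V\le CU$, $U\le CV$ and $\cR\le CV$. We write $A\preceq B$ if $A\le B+C(\omega U+\cR)$ with $C$ independent of $\omega$.

By Lemma \ref{miura}, $0\le\theta\Gamma(H)\preceq\theta\cB H$. Up to errors of the same kind, $\cB\Sigma_5$ and $\Gamma_5$ equal $\frac{10}3\Sigma_5$, and $\cA\Sigma_5$ equals $\frac{10}9\cdot\frac{10}3\Sigma_5$. With (\ref{HM}), this gives
$$
0\le\Gamma(U)\preceq\cB U\preceq\frac{10}3U,\qquad\cA U\preceq\frac{10}9\cB U .
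$$
Let $x$ be the point of $[0,\frac{10}3]$ nearest to $\cB U/U$. The drift of $U^s$ is
$$
sU^{s-1}(\cA U-\gamma\cB U)+\frac{s(s-1)}2U^{s-2}\Gamma(U)^2,
$$
and it is therefore at most
$$
\Big[s\Big(\frac{10}9-\gamma\Big)x+\frac{s(s-1)}2x^2\Big]U^s+C\omega U^s+C'_\omega V^{s-1}\cR .
$$
The bracket is convex in $x$. It vanishes at $x=0$ and equals $\Xi(n)$ at $x=\frac{10}3$, so it is at most $\Xi(n)_+$. By Proposition \ref{closed} and (\ref{mom}), and then Young's inequality,
$$
\E U_1^s\le e^{\Xi(n)_++C\omega}\big(U_0^s+C'_\omega U_0^{s-c}\big)\le e^{\Xi(n)_++(C+1)\omega}U_0^s+C''_\omega .
$$
We iterate this bound, use (\ref{mom}) between integer times, and rename $\omega$.
\end{proof}

\subsection{The lower bound}

We now assume that $\gamma<\frac{10}9$ and that $q_0(x_0)<0$ for some $x_0$. We say that {\em $n$ is reached} if, for every $A>0$, there is $t_0\ge0$ with
$$
\PP\big(\Sigma_n(t_0)>AV_{t_0}^{n/5-c}\big)>0,
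$$
where $c$ is the constant of Proposition \ref{closed}.

\begin{Lemma}\label{cone}
If $n\ge5$ is reached, then $\liminf_{t\to\infty}\frac1t\log\E\Sigma_n(t)\ge\Xi(n)$.
\end{Lemma}

\begin{proof}
The drift of $\Sigma_n$ is at least $\Xi(n)\Sigma_n-(1+|\gamma|)\cR_n$. By Proposition \ref{closed}, applied on each interval $[j,j+1]$,
$$
e^{-(\Xi(n)-\omega)t}\,\E\Sigma_n(t)\ge\Sigma_n(0)-C_\omega\sum_{j\ge0}e^{-(\Xi(n)-\omega)j}\,\E V_j^{n/5-c}.
$$
By Jensen's inequality and Proposition \ref{upper},
$$
\E V_j^{n/5-c}\le C_\omega e^{(1-5c/n)(\Xi(n)+\omega)j}\,V_0^{n/5-c}.
$$
Since $\Xi(n)>0$, the series converges for small $\omega$. The right hand side is then at least $\Sigma_n(0)-A_\omega V_0^{n/5-c}$, with $A_\omega$ independent of the initial state. We apply this conditionally at a time $t_0$ corresponding to $A=A_\omega+1$. As $\Sigma_n\ge0$, we find that $e^{-(\Xi(n)-\omega)t}\E\Sigma_n(t_0+t)$ is bounded below by a positive constant.
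\end{proof}

\begin{Lemma}\label{reach}
Every $n\ge5$ is reached.
\end{Lemma}

\begin{proof}
We begin with $n_0=5+c$. Convolving the kernel with a suitable test function, we find a function $G=\sum_lG_lw_l\in H^\infty(\R)$, with $(G_l)\in\ell^2$, such that $|G|\le1=G(x_0)$. Here we use that the range of the convolution is invariant under translations.

Fix a large $a$, and let $t_0>0$. By Girsanov's theorem, under a probability equivalent to $\PP$, equation (\ref{qeq}) has the additional drift $at_0^{-1}Gq$ on $[0,t_0]$. We work under this probability, put $\bar q(s)=q(st_0)$ for $0\le s\le1$, and let $t_0\to0$.

Since $|DY(Gq)|\le CY$, the quantity $\sup_sV(\bar q(s))$ is bounded in probability. The equation then shows that $e^{-asG}\bar q(s)\to q_0$ in $H^{-2}$, uniformly in $s$, in probability. By interpolation, $\bar q(s)\to e^{asG}q_0$ in $L^2\cap L^\infty$ in the same sense. Moreover,
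$$
DH(Gq)=\int(2Gq'^2-G''q^2+6Gq^3)\le2H+C\int(q^2+|q|^3).
$$
The other terms in the It\^o formula for $e^{-2as}H(\bar q(s))$ tend to zero in probability. Hence
$$
e^{-2a}H(\bar q(1))\le H(q_0)+C\int_0^1ae^{as}ds+o(1).
$$
So, for small $t_0$, with positive probability,
$$
V_{t_0}\le Ce^{3a},\qquad q(t_0,x)\le-C^{-1}e^a\quad\text{for }|x-x_0|\le C^{-1}a^{-1/2},
$$
where $C$ does not depend on $a$.

On this event, Dirichlet bracketing gives at least $C^{-1}a^{-1/2}e^{a/2}$ eigenvalues below $-C^{-1}e^a$, with a larger $C$. Thus $\Sigma_{n_0}(t_0)\ge C^{-1}a^{-1/2}e^{(n_0+1)a/2}$. Since $\frac12(n_0+1)>3(\frac{n_0}5-c)$ and $a$ is arbitrarily large, $n_0$ is reached.

Suppose that some $n\ge5$ is not reached. Then $\kappa_1\le CV^{1/5-c/n}$ almost surely at each time, and so
$$
\Sigma_{n_0}\le\kappa_1^c\,\Sigma_5\le CV^{n_0/5-c^2/n}.
$$
By Jensen's inequality and Proposition \ref{upper}, $\E\Sigma_{n_0}$ grows at a rate strictly smaller than $\Xi(n_0)$. This contradicts Lemma \ref{cone}.
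\end{proof}

\noindent
{\em Proof of Theorem \ref{main}.}
By Proposition \ref{upper} and Lemmas \ref{cone} and \ref{reach}, both $\E\Sigma_n$ and $\E V^{n/5}$ grow at the exact rate $\Xi(n)$, for every $n\ge5$. We claim that the same is true of $\E\kappa_1^n$. The upper bound is clear. For $n>5$, the lower bound follows from $\Sigma_n\le C\kappa_1^{n-5}V$, which gives
$$
\E\Sigma_n\le C(\E\kappa_1^n)^{1-5/n}(\E V^{n/5})^{5/n}.
$$
For $n=5$, we use $\E\kappa_1^{5+\theta}\le(\E\kappa_1^5)^{1-\theta}(\E\kappa_1^6)^\theta$ and let $\theta\to0$.

For $3\le p\le\infty$, (\ref{LT}) and $\kappa_1^2\le|q|_\infty\le V^{2/5}$ give
$$
C^{-1}\kappa_1^{2-1/p}\le|q|_p\le V^{(2-1/p)/5}.
$$
This proves the first statement for $q$. For the second, we have $\|q\|_{H^1}^2\le2V$. Also $\kappa_1^5\le|q|_\infty^{5/2}\le C|q'|_2V^{1/2}$, whence
$$
(\E\kappa_1^{5r/2})^2\le C\,\E|q'|_2^r\;\E V^{r/2}.
$$
Returning from $q$ to $u$ multiplies the rates by $\sigma^2$.
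\hfill$\square$

\section{A remark on large amplitudes and damping}

The process $e^{-(1-2\gamma)t}M(q(t))$ is a nonnegative martingale, and $\kappa_1^3\le CM$. For $\gamma=0$, the height of the soliton associated with the lowest eigenvalue is therefore almost surely $O(e^{2\sigma^2t/3})$, in the original time. The rates of Theorem \ref{main} are much larger, so they come from rare events. The probability of these events is log-normal.

\begin{Corollary}
Under the assumptions of Theorem \ref{main}, let $\mu=\frac{20}{27}+\frac43\gamma$. For every $a>\frac{40}9-\mu$,
$$
\lim_{t\to\infty}\frac1{\sigma^2t}\log\PP\big(|u(t)|_\infty\ge e^{a\sigma^2t}\big)=-\frac9{32}(a+\mu)^2 .
$$
\end{Corollary}

\begin{proof}
This is the usual G\"artner-Ellis argument. We have $\Xi(2r)=\frac89r^2-\mu r$. Markov's inequality with $r=\frac9{16}(a+\mu)>\frac52$ gives the upper bound.

For the lower bound, let $r'>r$, and consider the probability with density proportional to $|u(t)|_\infty^{r'}$. By Theorem \ref{main} for exponents on both sides of $r'$, the variable $(\sigma^2t)^{-1}\log|u(t)|_\infty$ concentrates under this probability at $a'=\frac{16}9r'-\mu>a$. So the lower limit is at least $\Xi(2r')-r'a'=-\frac89r'^2$. We then let $r'\to r$.
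\end{proof}

The mean mass decays as soon as $\gamma>\frac12$. More than twice this damping is needed to control the moment of order $\frac52$ of the amplitude.

\begin{Corollary}
Let $u_0\in H^1(\R)$ be positive somewhere. Then $\E|u(t)|_\infty^{5/2}$ grows exponentially if $\gamma<\frac{10}9$, and decays exponentially if $\gamma>\frac{10}9$.
\end{Corollary}

\begin{proof}
The first case is contained in Theorem \ref{main}. Let $\gamma>\frac{10}9$. We have $|q|_\infty^{5/2}\le\min(V,(MV)^{5/8})$, so that $|q|_\infty^{5/2}\le M^\theta V$ for $0<\theta\le\frac58$. Hence
$$
\E|q|_\infty^{5/2}\le(\E M)^\theta\big(\E V^{1/(1-\theta)}\big)^{1-\theta}.
$$
Choose $\theta$ so small that $\Xi(5/(1-\theta))\le0$. The first factor decays exponentially, and the second grows subexponentially by Proposition \ref{upper}.
\end{proof}

Thus, for $\frac12<\gamma<\frac{10}9$, the solution tends to zero in $L^2(\R)$, almost surely and in mean square, while $\E\|u(t)\|_{H^1}^2$ grows at the exact rate $\frac{10}3(\frac{10}9-\gamma)\sigma^2$.

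\end{document}
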